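\documentclass[11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{problem}[thm]{Problem}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\tr}{tr}
\newcommand{\SL}{\mathrm{SL}_2}
\newcommand{\F}{\mathbb F}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title[Rational boundary slopes of alternating knots]{Every rational number is a boundary slope of an alternating knot}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Ishikawa, Mattman, and Shimokawa that boundary slopes of alternating knots realize all denominators. The proof shows that alternating closed $3$-braids realize all rational numbers. It uses Markoff coordinates for tangles and the implicit function theorem.
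\end{abstract}

\maketitle

\section{Introduction}

Only even integers occur as boundary slopes of $2$-bridge knots, by Hatcher and Thurston~\cite{HT}, or of alternating Montesinos knots, by Hatcher and Oertel~\cite{HO}. Other alternating knots behave differently: Kabaya (see \cite{IMS}) and Dunfield and Garoufalidis~\cite{DG} found the slopes $\pm\frac{10}{3}$ on $10_{79}$. Ishikawa, Mattman, and Shimokawa~\cite{IMS} then obtained every denominator from two families of knots, $K_n$ and $J_n$. They apply Kabaya's method~\cite{Kabaya} to triangulations with fifteen or more tetrahedra, starting from computer calculations.

In this paper we derive such slopes by hand, from a single formula. Let $K(a,b,c,d)$ be the closure of the $3$-braid $\sigma_1^{a}\sigma_2^{-b}\sigma_1^{c}\sigma_2^{-d}$, and put $K_n=K(n,2,2,3)$. Form $J_n$ from this diagram by inserting a horizontal clasp after $\sigma_1^n$, so that the diagram stays alternating. In Conway's notation, $K_n$ is $(n,2)(3,2)$ and $J_n$ is $(2\;n,2)(3,2)$.

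\begin{thm}\label{thm:K}
Let $a,b,c,d\ge2$. If $K(a,b,c,d)$ is a knot, then it has boundary slope
\[
2(a-b-d)+\frac{2(c-1)^2}{a+c-2}.
\]
For $K_n$, with $n\ge3$ odd, this slope is $\frac{2n^2-10n+2}{n}$.
\end{thm}

\begin{thm}\label{thm:J}
Let $n\ge2$. The boundary slopes of $J_n$ include $-\frac{14n-2}{n}$ and $-\frac{10n+8}{n+1}$ if $n$ is even, and $-\frac{18n-2}{n}$ and $-\frac{14n+12}{n+1}$ if $n$ is odd.
\end{thm}

The first theorem alone gives all denominators, and all numerators with them.

\begin{cor}\label{cor:main}
Every rational number is a boundary slope of an alternating knot. In particular, every positive integer is the denominator of such a slope.
\end{cor}

\begin{proof}
Write the number as $\frac pq-2k$, where $p,q,k$ are positive integers and $k$ is odd. Take $a=8pq-2p+1$, $b=3$, $c=2p+1$, and $d=a+k-3$. These are odd and at least $3$, so the braid permutes its strands cyclically and closes to an alternating knot. Theorem~\ref{thm:K} gives the slope $-2k+\frac{8p^2}{8pq}$.
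\end{proof}

Corollary~\ref{cor:main} answers Problem 1.4 of \cite{IMS}. That paper reports an unpublished result of Matsuda realizing all rational numbers by $3$-braid knots, which are not required to be alternating. The slopes of $K_n$, and those of $J_n$ for even $n$, are Theorems 1.1 and 1.2 of \cite{IMS}. The slopes of $J_n$ for odd $n$ are stated there without proof.

\begin{rem}
In \cite{IMS} the two families are defined by a figure. We matched our descriptions to them through $K_3=10_{79}$, the crossing numbers, and the five slope formulas, and have not compared the diagrams directly. No proof below depends on this matching.
\end{rem}

Like Kabaya's method, ours gets an essential surface from the theory of Culler and Shalen~\cite{CS}. We build the required representation from four tangles, with one unknown for each. The coordinates are Markoff triples, an idea we take from Bowditch~\cite{Bow} and from work on $2$-bridge links such as that of Lee and Sakuma~\cite{LS}. Chen~\cite{Chen1,Chen2} has computed representations of arborescent and pretzel links one tangle at a time. An edgepath approach to knots made of two Montesinos tangles appears in \cite{IMNS}.

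We have not tried to keep the knots in Corollary~\ref{cor:main} small.

\begin{problem}
Estimate the least crossing number of an alternating knot with a given boundary slope.
\end{problem}

Section~\ref{sec:coord} sets up the coordinates. Theorem~\ref{thm:K} is proved in Section~\ref{sec:K}, and Theorem~\ref{thm:J} in Section~\ref{sec:J}.

\section{Markoff coordinates}\label{sec:coord}

In this section we describe how representations behave when tangles are stacked, turned, and closed.

Let $\F$ be the algebraically closed field of Puiseux series in $\ep$ over $\mathbb C$. For a positive integer $N$, chosen later, put
\[
M=\ep^{-N},\qquad D=\begin{pmatrix}M&0\\0&M^{-1}\end{pmatrix},\qquad h=(M-M^{-1})^2 .
\]
Let $\deg f=-\frac1N\operatorname{ord}_\ep f$, so that $\deg M=1$. We write $f\sim g$ if $f$ and $g$ are nonzero and have the same leading term.

We use Culler--Shalen theory in the following standard form; see \cite[\S2]{CS} and \cite[\S1.3]{CGLS}.

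\begin{thm}\label{thm:CS}
Consider a representation of the group of a knot in $S^3$ into $\SL(\F)$. If the meridian $\mu$ and the preferred longitude $\lambda$ have a common eigenvector, with eigenvalues $M$ and $L$, then $-\deg L$ is a boundary slope of the knot.
\end{thm}

Indeed, the matrix entries lie in a discretely valued field $\mathbb C((\ep^{1/k}))$, and $\mu^p\lambda^q$ fixes a vertex of the associated tree exactly when $p+q\deg L=0$.

A \emph{coloring} of a diagram assigns a conjugate of $D$ to each oriented arc, with inverse matrices for opposite orientations. We require that passing under an arc colored $g$, at a crossing of sign $\delta$, changes a color $u$ to $g^\delta ug^{-\delta}$. We \emph{carry} a vector along the diagram by multiplying it by $g^\delta$ at each such underpass. A coloring of a knot diagram is a representation, by the Wirtinger presentation with loops composed from right to left. Carrying once around the knot is the action of $\lambda\mu^w$, where $w$ is the writhe.

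Our tangles are diagrams with two strings, no closed components, and ends SW, SE, NW, NE. The product $T_1T_2$ has $T_2$ stacked on top of $T_1$, and $T^r$ is $T$ after a counterclockwise quarter turn. Tangles are closed in the same way as $2$-braids. Let $\sigma$ be the crossing whose overstrand joins SW to NE.

Call $x\in\F$ \emph{generic} if $x(x^2+h)\ne0$. Let $\rho(x)$ be a square root of $-(x^2+h)$, and put
\[
A=\frac1{M-M^{-1}}\begin{pmatrix}Mx&\rho(x)\\ \rho(x)&-M^{-1}x\end{pmatrix}.
\]
Then $\det A=1$ and $\tr A=x$. Since $\tr D^{-1}A=0$, we have $(D^{-1}A)^2=-1$, and so $D\cdot A^{-1}DA=-A^2$. Also $A^n=[n]A-[n-1]$, where $[n]=[n]_x$ is the polynomial defined by $[n]_{2\cos\theta}=\sin n\theta/\sin\theta$.

Take a colored tangle. Let $u,v,u',v'$ be the colors at SW, SE, NW, NE, all oriented upward, so that $uv=u'v'$. Suppose $\tr uv=2-x^2$ with $x$ generic. The commutator of $u$ and $v$ has trace $2+x^2(x^2+h)\neq2$. Hence the pair $(u,v)$ is irreducible, and is determined up to conjugacy by $\tr u$, $\tr v$, and $\tr uv$. The same holds for $(u',v')$. After conjugating the coloring, we therefore have
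\begin{equation}\label{eq:normal}
u=D,\qquad v=A^{-1}DA,\qquad u'=XuX^{-1},\qquad v'=XvX^{-1}
\end{equation}
for some $X\in\SL(\F)$. As $X$ commutes with $uv=-A^2=1-xA$, we can write
\[
\rho(x)X=yA-z .
\]
We call $(x,y,z)$ the \emph{coordinates} of the coloring, and put $z'=xy-z$. The condition $\det X=1$ is the Markoff equation
\begin{equation}\label{eq:markoff}
x^2+y^2+z^2+h=xyz,\qquad\text{that is,}\qquad zz'=x^2+y^2+h .
\end{equation}
We may change the signs of any two coordinates, by changing those of $A$ and $X$. Conjugation by $\operatorname{diag}(i,-i)$ shows that either square root $\rho(x)$ may be used.

One more quantity records the longitude. At each end $j$, orient the strand into the tangle and choose an $M$-eigenvector $p_j$ of its color. For a string with ends $j$ and $k$, carry $p_j$ to $k$ and take its determinant with $p_k$. Up to sign, this is symmetric in $j$ and $k$. Let $H$ be the product of these determinants for the two strings. The \emph{weight} of the coloring is
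\begin{equation}\label{eq:weight}
\ell=\pm\frac{\rho(x)^2}{h}\cdot\frac{H}{\det(p_{\rm SW},p_{\rm SE})\det(p_{\rm NW},p_{\rm NE})},
\end{equation}
which is unchanged by conjugation and by rescaling the $p_j$. In the form \eqref{eq:normal}, with $e_1,e_2$ the standard basis, we take
\begin{equation}\label{eq:vectors}
(p_{\rm SW},p_{\rm SE},p_{\rm NW},p_{\rm NE})=(e_1,\ A^{-1}e_1,\ Xe_2,\ XA^{-1}e_2).
\end{equation}
Both determinants in \eqref{eq:weight} are then $\pm\rho(x)/(M-M^{-1})$, so $\ell=\pm H$.

\begin{lem}\label{lem:rules}
Let $x$ be generic.
\begin{enumerate}
\item[(a)] Colorings of $T_1$ and $T_2$ with first coordinate $x$ give a coloring of $T_1T_2$ with $X=X_1X_2$ and $\ell=\pm\ell_1\ell_2$. Thus
\[
\rho(x)y=xy_1y_2-y_1z_2-y_2z_1,\qquad \rho(x)z=y_1y_2-z_1z_2 .
\]
\item[(b)] If $T$ has a coloring with coordinates $(x,0,z)$, and its closure is a knot diagram of writhe $w$, then $w-\deg\ell$ is a boundary slope of that knot.
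\item[(c)] For each integer $n\ne0$, the tangle $\sigma^n$ has a coloring with $X=A^n$ and $\ell=\pm M^{-n}$. Thus $(y,z,z')=\rho(x)\,([n],[n-1],[n+1])$.
\item[(d)] If $T$ has coordinates $(x,y,z)$ and weight $\ell$, and $y$ is generic, then $T^r$ has coordinates $(y,x,z')$ and weight $\pm R\ell$, where $R=(M^2z'+z)/(M^2z+z')$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Put both colorings in the form \eqref{eq:normal}, and conjugate the second by $X_1$. Where two strings are joined, the colors now agree, and the two vectors supplied by \eqref{eq:vectors} have determinant $\pm1$. So each string carries its initial vector to a multiple of the initial vector of the next string, and the multiplier is, up to sign, its factor in $H$. Hence the weights multiply.

(b) Here $X=\pm1$, so the coloring closes up. As in (a), carrying $e_1$ around the knot multiplies it by $\pm\ell$. Apply Theorem~\ref{thm:CS} with $L=\pm\ell M^{-w}$.

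(c) By (a), we may assume $n=\pm1$. For $\sigma$ the crossing relations are $v'=u$ and $u'v'=uv$, and for $\sigma^{-1}$ they are $u'=v$ and $u'v'=uv$. They hold for $X=A^{\pm1}$. The overstrand contributes $1$ to $H$. Since $uv=-A^2$, the understrand contributes $\det(uA^{-1}e_1,Ae_2)=-M^{-1}$ for $\sigma$, and $\det(v^{-1}e_1,A^{-2}e_2)=-M$ for $\sigma^{-1}$.

(d) For $Y\in\SL(\F)$ we have $\tr(D^{-1}YDY^{-1})=2-hY_{12}Y_{21}$. Taking $Y=X$, $XA^{-1}$, $XA$ gives
\[
\tr u^{-1}u'=2-y^2,\qquad \tr u^{-1}v'=2-z^2,\qquad \tr v^{-1}u'=2-z'^2 .
\]
The turn replaces $(u,v,u',v')$ by $(u'^{-1},u,v',v^{-1})$, so the new coordinates have squares $y^2,x^2,z'^2$. Equation~\eqref{eq:markoff} determines their product. Hence they are $(y,x,z')$, up to changing two signs.

Now apply \eqref{eq:weight} to $T^r$, keeping the vectors \eqref{eq:vectors} of $T$. Then $H=\pm\ell$, and both determinants in the denominator are $\pm X_{22}$, where
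\[
X_{22}=-\frac{M^2z+z'}{M(M-M^{-1})\rho(x)} .
\]
The new weight is therefore $\pm\ell M^2\rho(x)^2\rho(y)^2/(M^2z+z')^2$. This is $\pm R\ell$, because \eqref{eq:markoff} gives
\[
(M^2z+z')(M^2z'+z)=M^2(x^2y^2+hzz')=M^2\rho(x)^2\rho(y)^2 .\qedhere
\]
\end{proof}

The last identity also gives the leading term of $R$:
\begin{equation}\label{eq:R}
R\sim\Big(\frac{Mxy}{\rho(x)\rho(y)}\Big)^{2}\ \text{ if } z'\sim xy,\qquad
R\sim\Big(\frac{Mxy}{\rho(x)\rho(y)}\Big)^{-2}\ \text{ if } z\sim xy .
\end{equation}

\section{Proof of Theorem~\ref{thm:K}}\label{sec:K}

In this section we prove a formula that covers both theorems. Let $K(T,b,c,d)$ be the diagram $K(a,b,c,d)$, with the braid read upward and a tangle $T$ in place of $\sigma_1^a$.

For functions of $x$ in the range $0<\deg x<1$, write $f\approx g$ if $f/g$ is given by a convergent complex power series in $1/x$ and $x/M$ with constant term $1$. For example, $h\approx x^2+h\approx M^2$, and $[n]\approx x^{n-1}$ for $n\geq1$. We say that $T$ has \emph{type} $(a,m)$ if, for each $x$ in this range, it has a coloring with coordinates $(x,y,z)$ such that
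\[
y^2\approx-M^2x^{2a-2},\qquad z'\approx xy,\qquad \deg\ell=-m .
\]

\begin{prop}\label{prop:slope}
Let $a,b,c,d\ge2$ and let $T$ have type $(a,m)$. If $K(T,b,c,d)$ is a knot diagram of writhe $w$, then the knot has boundary slope
\[
w+m+c-b-d-\frac{2(ac-1)}{a+c-2}.
\]
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:K}]
By Lemma~\ref{lem:rules}(c), $\sigma^a$ has type $(a,a)$. Substitute $m=a$, $w=a+c-b-d$, and $ac-1=c(a+c-2)-(c-1)^2$.
\end{proof}

To prove the proposition, take $N=a+c-2$ and
\[
T_1=T,\qquad T_2=\sigma^c,\qquad T_3=\sigma^{-b},\qquad T_4=\sigma^{-d}.
\]
Color $T_1$ as in the definition of its type, and the others as in Lemma~\ref{lem:rules}(c). The coordinates $(x_i,y_i,z_i)$ of $T_i$ depend on one unknown $x_i$. Put
\[
g_i=\frac{z_i'}{x_iy_i},\qquad G_{ij}=x_ix_j(1-g_i-g_j).
\]
We first solve the equations that will let these colorings fit together.

\begin{lem}\label{lem:solve}
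There are nonzero $x_1,\dots,x_4\in\F$, of degree less than $1$, such that
\begin{equation}\label{eq:system}
y_1^2=y_2^2,\qquad y_3^2=y_4^2,\qquad \rho(y_1)^2y_3^2=y_1^2G_{12}^2,\qquad \rho(y_3)^2y_1^2=y_3^2G_{34}^2,
\end{equation}
and such that $\deg y_1=(ac-1)/N$, $\deg y_3=1$, and $g_i\sim1$ for all $i$.
\end{lem}

\begin{proof}
With $Y_i=-y_i^2/h$, the equations read
\begin{equation}\label{eq:scaled}
\frac{Y_1}{Y_2}=1,\qquad Y_3=Y_4,\qquad \Big(1-\frac1{Y_1}\Big)Y_3=\frac{G_{12}^2}{h},\qquad 1-\frac1{Y_3}=\frac{G_{34}^2}{hY_1}.
\end{equation}
Substitute $x_1=s_1\ep^{1-c}$ and $x_2=s_2\ep^{1-a}$, so that $x_1x_2=s_1s_2M$. Regard $\ep,s_1,s_2,x_3,x_4$ as complex variables near the point
\[
\ep=0,\qquad s_1=s_2=1,\qquad x_3=2\cos\frac{\pi}{b+1},\qquad x_4=2\cos\frac{\pi}{d+1}.
\]
For $i=1,2$, both $1/x_i$ and $x_i/M$ are holomorphic and vanish when $\ep=0$. Hence $g_1$, $g_2$, $Y_1/x_1^{2a-2}$, and $Y_2/x_2^{2c-2}$ are holomorphic and equal $1$ when $\ep=0$. Next,
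\[
Y_3=\Big(1+\frac{x_3^2}{h}\Big)[b]_{x_3}^2,\qquad g_3=1-\frac{[b+1]_{x_3}}{x_3[b]_{x_3}} .
\]
At our point $[b]_{x_3}=1$ and $[b+1]_{x_3}=0$, and $x_3\neq0$ because $b\ge2$. So $Y_3$ and $g_3$ are holomorphic and equal $1$ at the point. The same is true of $Y_4$ and $g_4$.

Thus \eqref{eq:scaled} is a holomorphic system, and for $\ep=0$ it becomes
\[
s_1^{2a-2}s_2^{2-2c}=1,\qquad [b]_{x_3}^2=[d]_{x_4}^2,\qquad [b]_{x_3}^2=s_1^2s_2^2,\qquad [b]_{x_3}^{-2}=1 .
\]
Our point is a solution, and we check that it is nondegenerate. The roots of $[b]$ are real and less than $2\cos\frac\pi{b+1}$, so the derivative of $[b]$ there is nonzero, and similarly for $[d]$. The fourth and second equations therefore determine $x_3$ and $x_4$ to first order. The other two have Jacobian determinant $\pm4N$ in $(s_1,s_2)$.

The implicit function theorem now gives $s_1,s_2,x_3,x_4$ as power series in $\ep$. For this solution $g_i\sim1$ and $Y_3\sim1$, and $\deg y_1=1+(a-1)(c-1)/N=(ac-1)/N$.
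\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:slope}]
Let $P=T_2^rT_1^r$ and $Q=T_4^rT_3^r$. Our diagram is the closure of $P^rQ$. To see this, draw the closed braid counterclockwise, with the first strand innermost and with $T_1,T_3,T_2,T_4$ at the west, south, east, and north. A half turn does not change the diagram $\sigma^n$. So the west and east tangles together form $P^r$, with $T_3^r$ below it and $T_4^r$ above it, and the third strand closes this stack.

Take the colorings of Lemma~\ref{lem:solve}. After changing signs, $y_1=y_2=\xi$ and $y_3=y_4=\eta$. The $x_i$ are generic. So are $\xi$ and $\eta$, by \eqref{eq:system}, since $G_{ij}\sim-x_ix_j\ne0$. By Lemma~\ref{lem:rules}(d), $T_i^r$ has coordinates $(y_i,x_i,x_iy_ig_i)$. By Lemma~\ref{lem:rules}(a), $P$ has coordinates $(\xi,y_P,z_P)$, where
\[
\rho(\xi)y_P=\xi G_{12},\qquad \rho(\xi)z_P=x_1x_2(1-\xi^2g_1g_2).
\]
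By \eqref{eq:system}, we can choose the sign of $\rho(\xi)$ so that $y_P=\eta$. Since $\deg\xi>0$, we then have $z_P\sim\xi\eta$. In the same way, $Q$ has coordinates $(\eta,\xi,z_Q)$ with $z_Q\sim\xi\eta$.

By \eqref{eq:markoff}, $z_P$ and $z_Q$ are roots of $Z^2-\xi\eta Z+\xi^2+\eta^2+h$. Distinct roots would add up to $\xi\eta$, while $z_P+z_Q\sim2\xi\eta$. Hence $z_P=z_Q$, and $P^r$ has coordinates $(\eta,\xi,\xi\eta-z_Q)$. By Lemma~\ref{lem:rules}(a), the second coordinate of $P^rQ$ is $0$. So $w-\deg\ell$ is a boundary slope, where $\ell$ is the weight of $P^rQ$.

Up to sign, $\ell$ is the product of the weights of the $T_i$ and of five factors $R$, from turning $T_1,\dots,T_4$ and $P$. The weights have total degree $b+d-c-m$. The first case of \eqref{eq:R} applies to each $T_i$, with $\rho(x_i)^2\sim-M^2$, and the second applies to $P$. Using \eqref{eq:system}, we get
\[
R_1R_2R_3R_4R_P\sim\frac1{M^2}\Big(\frac{\xi x_1x_2}{\rho(\xi)}\Big)^2\Big(\frac{\eta x_3x_4}{\rho(\eta)}\Big)^2\sim\frac{\eta^2\xi^2}{M^2}.
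\]
This has degree $2(ac-1)/N$. Thus $\deg\ell=b+d-c-m+2(ac-1)/N$, which gives the stated slope.
\end{proof}

\section{Proof of Theorem~\ref{thm:J}}\label{sec:J}

In this section we apply Proposition~\ref{prop:slope} to $J_n=K(\sigma^nE,2,2,3)$, where $E=(\sigma^{-2})^r$ is the clasp. The two slopes come from the two roots of a quadratic equation.

\begin{prop}\label{prop:clasp}
For $n\ge2$, the tangle $\sigma^nE$ has both type $(n,n-2)$ and type $(n+1,n+2)$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:J}]
The strings of $\sigma^nE$ join NW to NE and SE to SW. Leave this tangle at NE. We run upward twice around the closed braid and return at SE. We then leave at SW, run downward through $\sigma_1^2$, and return at NW. So $J_n$ is a knot.

The strands are parallel in $\sigma_2^{-2}$ and $\sigma_2^{-3}$, and antiparallel in $\sigma_1^2$ and $\sigma^n$. These $n+7$ crossings are negative. The upper string of $E$ runs to the right. The lower one runs to the left for even $n$, making both crossings of $E$ positive, and to the right for odd $n$, making both negative. Thus $w=-n-5$ for even $n$, and $w=-n-9$ for odd $n$.

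Propositions~\ref{prop:slope} and \ref{prop:clasp} give the slopes $w+n-9+\frac2n$ and $w+n-5+\frac2{n+1}$, which are the stated ones.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:clasp}]
Let $0<\deg x<1$. By the quadratic formula, $Z^2+hZ+x^2$ has one root $\approx-M^2$ and one root $\approx-x^2/M^2$. Call the roots $s^2$ and $t^2$, in either order, with signs chosen so that $st=x$. Since $s^2+t^2=-h$, the element $s$ is generic, and we may take $\rho(s)=-t$.

By Lemma~\ref{lem:rules}, $\sigma^{-2}$ has a coloring with coordinates $(s,x,(s^2-1)t)$ and weight $\pm M^2$. Turning it gives a coloring of $E$ with coordinates $(x,s,t)$. For $\sigma^nE$ we obtain $\rho(x)X=A^n(sA-t)$, and
\[
y=s[n+1]-t[n],\qquad z'=s[n+2]-t[n+1],\qquad \ell=\pm M^{2-n}\frac{M^2+s^2-1}{M^2(s^2-1)+1}.
\]

Suppose $t^2\approx-M^2$. Then $xs/t\approx-x^2/M^2$, so $y\approx-tx^{n-1}$ and $z'\approx-tx^n$. As $\deg s<0$, we have $\deg\ell=2-n$. This is type $(n,n-2)$.

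Suppose $s^2\approx-M^2$. Then $t/(xs)\approx-1/M^2$, so $y\approx sx^n$ and $z'\approx sx^{n+1}$. In the fraction above, the numerator equals $1-M^{-2}-t^2$ and has degree $0$, while the denominator has degree $4$. So $\deg\ell=-n-2$, and this is type $(n+1,n+2)$.
\end{proof}

\end{document}
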